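# Resonant rigidity of balls in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen proved that in odd dimensions a disjoint union of equal balls is determined by its Neumann resonances. We prove this in every even dimension, for both Neumann and Dirichlet conditions, and for many unions of unequal balls. The proof shows that in even dimensions the resonances of any obstacle with connected complement determine all its phase shifts and all its positive interior eigenvalues. In odd dimensions $d$ we show that the Neumann ball is still determined when $o(r^{d-3})$ resonances are unknown and the others are known only approximately.

## 1. Introduction

An *obstacle* is the closure $\mathcal O\subset\mathbb R^d$, $d\ge2$, of a nonempty bounded open set with smooth boundary, together with a choice of Dirichlet or Neumann boundary condition. It need not be connected. Let $P=-\Delta$ on $\mathbb R^d\setminus\mathcal O$ with that condition.

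The resolvent $R(\lambda)=(P-\lambda^2)^{-1}:L^2_{\rm comp}\to L^2_{\rm loc}$ continues meromorphically from $0<\arg\lambda<\pi$. The continuation is to $\mathbb C$ for odd $d$, and to the logarithmic cover $\Lambda$ of $\mathbb C\setminus\{0\}$ for even $d$. Let $\operatorname{Res}(\mathcal O)$ be the multiset of its nonzero poles, and let $S(\lambda)$ be the scattering matrix.

### Previous results

- Hassell and Zworski [HZ] showed that a ball in $\mathbb R^3$ is determined among connected obstacles by its Dirichlet resonances.
- Christiansen [C1] showed that for odd $d\ge3$, a Neumann obstacle with the same resonances as a disjoint union of $m$ Neumann balls of radius $\rho$ is itself such a union.
- In the plane, Zelditch [Ze] proved uniqueness within a class of analytic, symmetric obstacles.
- For Schrödinger operators in even dimensions, Christiansen [C2], building on work of Sá Barreto, showed that resonances determine $\det S$ (under an extra hypothesis when $d=4$). That work does not cover obstacles.

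To my knowledge, no obstacle in an even dimension, not even the disc, was known to be determined by its resonances among all smooth obstacles.

### New results

**Theorem 1.** *Let $d$ be even, and let $\mathcal O_1,\mathcal O_2$ be obstacles with $\mathbb R^d\setminus\mathcal O_1$ connected. Suppose $\operatorname{Res}(\mathcal O_1)$ and $\operatorname{Res}(\mathcal O_2)$ differ by at most finitely many elements. Then:*

*(a) $\det S_1=\det S_2$ on $\Lambda$.*

*(b) For every $\lambda>0$, $S_1(\lambda)$ and $S_2(\lambda)$ have the same eigenvalues other than $1$, with multiplicity.*

*(c) The obstacles have the same boundary condition, volume and surface area.*

*(d) The interior Laplacians on $\mathcal O_1$ and $\mathcal O_2$, with that boundary condition, have the same positive eigenvalues, with multiplicity.*

Let $\mu<\mu'$ be the first two distinct positive Neumann eigenvalues of the unit ball, and $\eta<\eta'$ its first two distinct Dirichlet eigenvalues. Put $\beta_N=\sqrt{\mu'/\mu}$ and $\beta_D=\sqrt{\eta'/\eta}$. For $d=2$, $\beta_N\approx1.66$ and $\beta_D\approx1.59$.

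**Theorem 2.** *Let $d$ be even, and let $\mathcal O$ be a disjoint union of closed balls of radii $\rho_1\ge\dots\ge\rho_m$. Assume one of the following.*

*(N) The condition is Neumann, and either $m=1$ or $\rho_1\le\beta_N\rho_{m-1}$.*

*(D) The condition is Dirichlet, and for each $i<m$ either $\rho_i=\rho_{i+1}$ or $\rho_i\ge\beta_D\rho_{i+1}$.*

*If the resonances of an obstacle $\mathcal O'$ differ from those of $\mathcal O$ by at most finitely many elements, then $\mathcal O'$ has the same boundary condition and is a disjoint union of $m$ balls of radii $\rho_1,\dots,\rho_m$.*

Equal radii are allowed in both (N) and (D). Hence **the main theorem of [C1] holds in every dimension $d\ge2$**, and its Dirichlet analogue holds in every even dimension.

**Corollary 3.** *The following are determined up to congruence, among all obstacles, by all but finitely many of their resonances:*

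*(i) any two disjoint Neumann balls, of arbitrary radii, in any even dimension;*

*(ii) any Dirichlet or Neumann ellipse of sufficiently small eccentricity in $\mathbb R^2$.*

In odd dimensions we weaken the hypothesis of [C1, Theorem 1.1].

**Theorem 4.** *Let $d\ge3$ be odd, $B$ a Neumann ball, and $\mathcal O$ any obstacle. Delete from each of $\operatorname{Res}(B)$ and $\operatorname{Res}(\mathcal O)$ a submultiset having $o(r^{d-3})$ elements in $\{|\lambda|\le r\}$. Suppose the remaining resonances can be listed as $(\lambda_j)$ and $(\lambda_j')$ with*
$$|\lambda_j-\lambda_j'|=o(|\lambda_j|^{-2}).$$
*Then $\mathcal O$ is a translate of $B$ and carries the Neumann condition.*

For $d=3$ nothing may be deleted, and the argument is close to that of [HZ]. The Dirichlet problem in odd dimensions $d\ge5$ is not settled here, nor are unions of balls with completely arbitrary radii.

## 2. Background

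If $\mathbb R^d\setminus\mathcal O$ has a bounded component, Weyl's law gives at least $cr^d$ resonances in $(0,r)$ for large $r$. Otherwise there are none with $0\le\arg\lambda\le\pi$. In odd dimensions a ball has only finitely many resonances in each horizontal strip. So in all our theorems both complements are connected, and we assume this from now on.

Write $A=S-I$, and let $J$ be the antipodal map on $L^2(\mathbb S^{d-1})$. The operator $A$ is trace class and meromorphic in $\lambda$, and $S(\lambda)$ is unitary for $\lambda>0$. We use four groups of standard facts.

**Heat trace.** Let $Z(t)=\operatorname{Tr}(e^{-tP}\oplus0-e^{t\Delta})$. The Birman–Krein formula (see [JK], [C1]) states that, for a continuous branch of the logarithm,
$$2\pi i\,Z(t)=\int_0^\infty 2t\lambda e^{-t\lambda^2}\log\det S(\lambda)\,d\lambda+\text{const}.\tag{1}$$
As $t\downarrow0$ one has [BG]
$$Z(t)\sim\sum_{k\ge0}a_kt^{(k-d)/2},\qquad a_0=-\frac{|\mathcal O|}{(4\pi)^{d/2}},\qquad a_1=-\frac{\sigma|\partial\mathcal O|}{4(4\pi)^{(d-1)/2}}.\tag{2}$$
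Here and below, $\sigma=1$ for Dirichlet and $\sigma=-1$ for Neumann conditions.

Let $\mathrm{II}$ be the second fundamental form of $\partial\mathcal O$ and $H=\operatorname{tr}\mathrm{II}$. Up to a nonzero dimensional factor, $a_3$ equals $\int_{\partial\mathcal O}(13H^2+2|\mathrm{II}|^2)$ in the Neumann case and $\int_{\partial\mathcal O}(7H^2-10|\mathrm{II}|^2)$ in the Dirichlet case.

**Continuation in even dimensions.** By [CH, Proposition 2.1],
$$JS(e^{i\pi}\lambda)J=2I-S(\lambda)^{-1}.\tag{3}$$
By [CH, Theorem 4.5], the order of $\det S$ at $\lambda\in\Lambda$ (positive at zeros) is
$$\operatorname{mult}(\bar\lambda)-\operatorname{mult}(\lambda),\tag{4}$$
where $\operatorname{mult}$ is the resonance multiplicity and $\bar\lambda=|\lambda|e^{-i\arg\lambda}$.

**Singular values.** Put $\ell(\lambda)=1+|\lambda|+|\log|\lambda||$. For $\chi\in C_c^\infty$ and $0\le\arg\lambda\le\pi$,
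$$\|\chi R(\lambda)\chi\|\le e^{C\ell(\lambda)}.$$
At high energy this is Burq's theorem [Bu]. Near zero it follows from the low-energy expansion [V].

The Petkov–Zworski formula, recalled in [C1, §2], writes $A(\lambda)$ as a product of two operators. One has norm at most $e^{C\ell(\lambda)}$, by the resolvent bound and elliptic regularity. The other has kernel $[\Delta,\chi]e^{-i\lambda x\cdot\omega}$, and its $j$th singular value is at most $C\exp(C|\lambda|-j^{1/(d-1)}/C)$; see [DZ, §3.4]. Hence
$$s_j(A(\lambda))\le\exp\big(C\ell(\lambda)-j^{1/(d-1)}/C\big),\qquad0\le\arg\lambda\le\pi.\tag{5}$$

**Layer potentials** (see [Mc], [KG]). In the Dirichlet case put $\gamma u=u|_{\partial\mathcal O}$ and $X=H^{-1/2}(\partial\mathcal O)$. In the Neumann case put $\gamma u=\partial_\nu u|_{\partial\mathcal O}$ and $X=H^{1/2}(\partial\mathcal O)$.

Let $R_0(\lambda)$ be the free outgoing resolvent. For $\psi\in X$, the function $u_\psi=R_0(\lambda)\gamma^*\psi$ is the single or double layer potential. The trace $\gamma u_\psi$ is the same from both sides of the boundary, and defines a holomorphic family $L(\lambda):X\to X^*$. For $y>0$ the operator $\sigma L(iy)$ is self-adjoint and coercive, and $L(\lambda)-L(i)$ is compact.

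For even $d$ define the entire family $E(\lambda):X\to L^2(\mathbb S^{d-1})$ by
$$E(\lambda)\psi(\omega)=\sqrt{\pi/2}\,(2\pi)^{-d/2}\lambda^{(d-2)/2}\int_{\partial\mathcal O}\psi\,\gamma(e^{-i\lambda\omega\cdot x}).$$
For $\lambda>0$ this is a nonzero multiple of the far field of $u_\psi$, and Stone's formula gives
$$L-L^*=2iE^*E.\tag{6}$$
The wave scattered from $e^{i\lambda\omega\cdot x}$ is $-u_\psi$, where $L\psi=\gamma e^{i\lambda\omega\cdot x}$. This gives the usual factorization, valid where $L(\lambda)$ is invertible:
$$A(\lambda)=-2iE(\lambda)L(\lambda)^{-1}E(\bar\lambda)^*.\tag{7}$$
Conventions for $S$ may differ by conjugation with $J$, which affects nothing below.

## 3. Resonances determine the phase shifts

We prove Theorem 1(a)–(c). The idea of studying the quotient of scattering determinants in the variable $z=\log\lambda$ comes from Sá Barreto and [C2]. The reduction to the physical sheet and the use of the imaginary axis follow [CH].

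For an obstacle in even dimension, put
$$s(z)=\det S(e^z),\qquad D(\xi,z)=\det(I+\xi A(e^z)).$$

**Lemma 5.**

1. *For $k\in\mathbb Z$, $s(z+i\pi k)=D(k+1,z)/D(k,z)$.*
2. *For $0\le\operatorname{Im}z\le\pi$ and $\xi\in\mathbb C$, $\log|D(\xi,z)|\le C(\ell(e^z)+\log(1+|\xi|))^d$.*
3. *For $k\in\mathbb Z$ and $\operatorname{Im}z\in\{0,\pi/2,\pi\}$, $|D(k,z)|\ge1$.*
4. *As $k\to+\infty$, $s(x+i\pi k)\to1$ locally uniformly in $x\in\mathbb R$.*

*Proof.* By (3), $A(e^{i\pi}\lambda)=JA(\lambda)(I+A(\lambda))^{-1}J$. Therefore
$$D(\xi,z+i\pi)=D(\xi+1,z)/D(1,z).\tag{8}$$
Iterating in both directions and using $D(0,z)=1$ gives $D(\xi,z+i\pi k)=D(\xi+k,z)/D(k,z)$. This proves part 1. Part 2 follows from (5) and $|D|\le\prod_j(1+|\xi|s_j(A))$.

For real $z$, the eigenvalues $\alpha_j$ of $A$ satisfy $|1+\alpha_j|=1$. Hence
$$|1+k\alpha_j|^2=1+k(k-1)|\alpha_j|^2\ge1.\tag{9}$$
This proves part 3 on $\operatorname{Im}z=0$. Since $|D(1,z)|=1$ there, (8) gives it on $\operatorname{Im}z=\pi$.

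Next, $E(-\lambda)=\pm JE(\lambda)$, so (7) gives $A(iy)=\pm iKJ$ with $K\ge0$. The nonzero eigenvalues of $KJ$ are those of the self-adjoint operator $K^{1/2}JK^{1/2}$. Thus $A(iy)$ has purely imaginary spectrum, which proves part 3 on the middle line.

Finally,
$$s(x+i\pi k)=\prod_j\Big(1+\frac{\alpha_j}{1+k\alpha_j}\Big).$$
For $k\ge2$, (9) bounds the $j$th fraction by $\min(|\alpha_j|,1/(k-1))$. Since $A(e^x)$ is normal, the $|\alpha_j|$ are its singular values. Part 4 follows from (5) and dominated convergence. ∎

Now assume the hypotheses of Theorem 1, and let $F=s_1/s_2$, with subscripts labelling the obstacles. By (4), $F$ has finitely many poles $z_l$, and its zeros are the $\bar z_l$. By Lemma 5, none lies on a line $\operatorname{Im}z\in\pi\mathbb Z$. Thus
$$F=Qe^g,\qquad Q(z)=\prod_l\frac{z-\bar z_l}{z-z_l},\qquad g\text{ entire}.$$
On $\mathbb R$ write $Q=e^q$, where $q$ is continuous and bounded and $q(+\infty)=0$.

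### Step 1: growth of $g$

We claim that
$$|g(z)|\le C(1+|z|)^{d+1}(1+e^{d\operatorname{Re}z}).\tag{10}$$

Define $G_k$ and $Q_k$ for $k\in\mathbb Z$ by $G_0=0$, $Q_0=1$ and
$$G_{k+1}(z)-G_k(z)=g(z+i\pi k),\qquad Q_{k+1}(z)/Q_k(z)=Q(z+i\pi k).$$
Put $u_j=\log|D_j(k,\cdot)|$ for $j=1,2$. By Lemma 5(1),
$$\operatorname{Re}G_k=u_1-u_2-\log|Q_k|.\tag{11}$$

Fix $x\in\mathbb R$ and consider the rectangle $\Pi=[x-10,x+10]+i[0,\pi]$. The $u_j$ are subharmonic near $\Pi$. By Lemma 5(2), on $\Pi$ they are bounded above by
$$M=C\big(1+|x|+e^x+\log(1+|k|)\big)^d.$$

Let $\omega_y$ be harmonic measure on $\partial\Pi$ seen from $x+iy$. On either vertical side, its density at height $v$ is
$$\frac1\pi\sum_{n\ge1}\frac{\sin ny\,\sin nv}{\cosh10n}.$$
Since $|\sin nv|\le n\sin v$, this density is at most $C\sin v$. For $y=\pi/2$ it is also at least $c\sin v$. So $\omega_y\le C\omega_{\pi/2}$ on the vertical sides.

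By subharmonicity and Lemma 5(3),
$$\int|u_j|\,d\omega_{\pi/2}\le2M-u_j(x+i\pi/2)\le2M.$$
On the horizontal sides, $0\le u_j\le M$. Hence $\int|u_j|\,d\omega_y\le CM$ for all $0<y<\pi$.

The function $\log|Q|$ is uniformly bounded on the lines $\operatorname{Im}z\in\pi\mathbb Z$. Its $L^1$ norms on vertical segments of length $\pi$ are also uniformly bounded. So $\int|\log|Q_k||\,d\omega_y\le C|k|$.

Since $\operatorname{Re}G_k$ is harmonic, (11) gives $|\operatorname{Re}G_k(x+iy)|\le C(M+|k|)$ for $0\le y\le\pi$. Taking differences in $k$, we obtain
$$|\operatorname{Re}g(z)|\le C(1+|z|)^d(1+e^{d\operatorname{Re}z})\quad\text{on }\mathbb C.$$
The interior gradient estimate for harmonic functions gives the same bound for $g'$. Integrating from $0$, first vertically and then horizontally, proves (10).

### Step 2: the form of $g$

Define
$$T\phi(w)=\int_{\mathbb R}\phi(w+v)\,2e^{2v}\exp(-e^{2v})\,dv.$$
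Then $T(e^{jz})=\Gamma(1+j/2)e^{jw}$ for $j\ge0$, and $T$ maps the space of polynomials bijectively to itself. With $t=e^{-2w}$,
$$T\phi(w)=\int_0^\infty2t\lambda e^{-t\lambda^2}\phi(\log\lambda)\,d\lambda.$$
By uniqueness for the Laplace transform, $T$ is injective on entire functions satisfying (10). Also, (1) and (2) give constants $c_j$ with
$$T(g+q)(w)=\sum_{j=0}^dc_je^{jw}+O(e^{-w}),\qquad w\to+\infty.\tag{12}$$

The function $Tg$ is entire and satisfies (10). Therefore $Tg(w)-\sum_{j=1}^dc_je^{jw}$ has exponential type, and is polynomially bounded on the imaginary axis and the negative real axis. It is bounded on the positive real axis, by (12) and the boundedness of $q$.

The Phragmén–Lindelöf theorem in each quadrant, followed by Liouville's theorem, shows that this function is a polynomial. Inverting $T$ gives
$$g(z)=\sum_{j=1}^db_je^{jz}+p(z),\qquad p\text{ a polynomial}.$$

### Step 3: $F=1$

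By Lemma 5(4) and $Q(\infty)=1$, we have $\exp g(x+2\pi ik)\to1$ uniformly for $x\in[0,1]$. By continuity in $x$, it follows that $g(x+2\pi ik)-g(2\pi ik)\to0$ uniformly. That is,
$$\sum_{j=1}^db_j(e^{jx}-1)+p(x+2\pi ik)-p(2\pi ik)\longrightarrow0.$$

The first sum is thus a uniform limit of polynomials of bounded degree. It is therefore a polynomial, and all $b_j$ vanish. Then $p(1+2\pi ik)-p(2\pi ik)$ is a polynomial in $k$ tending to zero, so $p$ is constant. Hence $e^g=1$.

Since $Tq$ is bounded, (12) now reads $Tq(w)=\text{const}+O(e^{-w})$. Suppose $Q\not\equiv1$. Expanding at infinity gives $q(x)\sim cx^{-n}$ as $x\to+\infty$, with $c\ne0$ and $n\ge1$. Because $q$ is bounded and the kernel of $T$ decays exponentially, $Tq(w)\sim cw^{-n}$. This is a contradiction.

So $F=1$, which is (a). By (1), $Z_1-Z_2$ is constant. Comparing $a_0$ and $a_1$ in (2) gives (c).

### Step 4: the individual eigenvalues

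Fix $x\in\mathbb R$. By (a) and Lemma 5(1), the entire function
$$\xi\mapsto D_1(\xi,x)-D_2(\xi,x)$$
vanishes at every positive integer. By Lemma 5(2) and Jensen's formula, it either vanishes identically or has $O((\log r)^d)$ zeros in $|\xi|\le r$. So it vanishes identically.

The zeros of $D(\cdot,x)$, with multiplicity, are the numbers $-1/\alpha$ for the nonzero eigenvalues $\alpha$ of $A(e^x)$. This proves (b). ∎

## 4. Phase shifts determine the interior spectrum

Theorem 1(d) follows from (b), (c) and the next lemma. The lemma is a form of the inside–outside duality of Eckmann–Pillet [EP]; see also Lechleiter–Peters [LP]. We give a proof because we need multiplicities, both boundary conditions, and all even dimensions.

For $\tau,\lambda>0$, let $n(\tau,\lambda)$ count the eigenvalues $e^{i\theta}$ of $S(\lambda)$ with $0<\theta<2\pi$ and $\sigma\cot(\theta/2)>\tau$.

**Lemma 6.** *Let $\lambda_0>0$, and let $m_0\ge0$ be the multiplicity of $\lambda_0^2$ as an interior eigenvalue. For every sufficiently large $\tau$,*
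$$\lim_{\varepsilon\downarrow0}n(\tau,\lambda_0-\sigma\varepsilon)=m_0.$$

*Proof.* **Kernels.** Let $\lambda>0$. If $L\psi=0$, then $E\psi=0$ by (6). If $E\psi=0$, then $u_\psi$ vanishes outside $\mathcal O$, by Rellich's lemma and unique continuation. In that case $L\psi=0$, and $u_\psi$ solves the interior eigenvalue problem.

Conversely, Green's formula represents each interior eigenfunction, extended by zero, as some $u_\psi$. The map $\psi\mapsto u_\psi$ is injective because $(-\Delta-\lambda^2)u_\psi=\gamma^*\psi$. So $\ker L=\ker E$ is isomorphic to the interior eigenspace at $\lambda^2$.

**An index formula.** Suppose $\lambda^2$ is not an interior eigenvalue. Then $L$, being Fredholm of index zero, is invertible, and $L^{-1}E^*$ has dense range in $X$. Define
$$b_{\tau,\lambda}(\psi)=\sigma\operatorname{Re}\langle L(\lambda)\psi,\psi\rangle+\tau\|E(\lambda)\psi\|^2.$$

The operator $Y=\sigma\operatorname{Im}A-\frac\tau2A^*A$ has eigenvalues $\sigma\sin\theta-\tau(1-\cos\theta)$. Exactly $n(\tau,\lambda)$ of them are positive. By (7),
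$$\langle Ya,a\rangle=-2b_{\tau,\lambda}(L^{-1}E^*a).$$
By density of the range, $n(\tau,\lambda)$ equals the maximal dimension of a subspace of $X$ on which $b_{\tau,\lambda}$ is negative definite.

**Behaviour near $\lambda_0$.** Let $\mathcal K=\ker L(\lambda_0)$, so that $\dim\mathcal K=m_0$. We claim that for large $\tau$ the form $b_{\tau,\lambda_0}$ is coercive on $\mathcal K^\perp$.

Otherwise there are unit vectors $\psi_j\in\mathcal K^\perp$ with $b_{j,\lambda_0}(\psi_j)\le1/j$. Then $E(\lambda_0)\psi_j\to0$, so every weak limit point lies in $\mathcal K\cap\mathcal K^\perp=\{0\}$. Since $\sigma L(\lambda_0)$ is coercive plus compact, $\liminf b_{j,\lambda_0}(\psi_j)>0$. This contradiction proves the claim.

Fix such a $\tau$. By continuity, $b_{\tau,\lambda}$ is coercive on $\mathcal K^\perp$ for $\lambda$ near $\lambda_0$.

For $\psi\in\mathcal K$, the function $u=R_0(\lambda_0)\gamma^*\psi$ belongs to $L^2_{\rm comp}$, and $\gamma^*\psi=(-\Delta-\lambda_0^2)u$. With $\delta=\lambda^2-\lambda_0^2$, this gives
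$$R_0(\lambda)\gamma^*\psi=u+\delta R_0(\lambda)u.$$
Taking exterior traces, we get $L(\lambda)\psi=\delta\gamma R_0(\lambda)u$. Hence
$$\langle L(\lambda)\psi,\psi\rangle=\delta\langle(-\Delta-\lambda_0^2)R_0(\lambda)u,u\rangle=\delta\|u\|^2+\delta^2\langle R_0(\lambda)u,u\rangle.$$
Also $\|E(\lambda)\psi\|=O(|\delta|)\|\psi\|$. So on the finite-dimensional space $\mathcal K$,
$$b_{\tau,\lambda}(\psi)=\sigma\delta\|u\|^2+O(\delta^2)\|\psi\|^2.$$

For $\lambda=\lambda_0-\sigma\varepsilon$ with small $\varepsilon>0$, the form is therefore negative definite on $\mathcal K$ and positive definite on $\mathcal K^\perp$. Its negative index is $m_0$. ∎

## 5. Balls and ellipses

We use two sharp eigenvalue inequalities. Let $\Omega\subset\mathbb R^d$ be a smooth, bounded, connected domain with the volume of a ball of radius $r$.

- **Ashbaugh–Benguria [AB].** The ratio of the second Dirichlet eigenvalue of $\Omega$ to the first is at most $\eta'/\eta$, with equality only for balls.
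- **He–Li–Tang [HLT].** The first $d$ positive Neumann eigenvalues satisfy $\sum_{j=1}^d\mu_j(\Omega)^{-1}\ge dr^2/\mu$.

The second result is a recent preprint. It is needed only in case (N) with $\rho_1>\rho_{m-1}$.

**Proof of Theorem 2.** By Theorem 1, $\mathcal O$ and $\mathcal O'$ have the same boundary condition, volume, surface area and positive interior spectrum.

*Case (N).* Let $\Omega_1,\Omega_2,\dots$ be the components of the interior of $\mathcal O'$. Let $r_1\ge r_2\ge\dots$ be the radii of balls with the same volumes. Pad $(r_i)$ and $(\rho_i)$ with zeros to equal length. We claim that for all $k$,
$$\sum_{i\le k}r_i^d\le\sum_{i\le k}\rho_i^d.\tag{13}$$

For $k\ge m$ this follows from equality of the volumes. Let $k\le m-1$. The eigenvalue $\mu$ of the unit ball has multiplicity $d$, and $\mu'/\rho_1^2\ge\mu/\rho_{m-1}^2$. So the lowest $dk$ positive eigenvalues of $\mathcal O$ are the numbers $\mu/\rho_i^2$, $i\le k$, each repeated $d$ times.

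By [HLT] and the power mean inequality, each component satisfies
$$d\mu^{-d/2}r_i^d\le\sum_{j=1}^d\mu_j(\Omega_i)^{-d/2}.$$
Sum this over the components with $i\le k$. The right side then involves at most $dk$ members of the common positive spectrum, so it is at most $d\mu^{-d/2}\sum_{i\le k}\rho_i^d$. This proves (13).

If $\rho_1=\dots=\rho_{m-1}$, the classical Szegő–Weinberger inequality $\mu_1(\Omega_i)\le\mu/r_i^2$ [W] suffices instead. It gives $r_i\le\rho_1$ for all $i$, and (13) follows.

The totals in (13) agree, so $(\rho_i^d)$ majorizes $(r_i^d)$. Apply the isoperimetric inequality, and then Karamata's inequality for the strictly concave function $x^{(d-1)/d}$:
$$|\partial\mathcal O'|\ge|\mathbb S^{d-1}|\sum_ir_i^{d-1}\ge|\mathbb S^{d-1}|\sum_i\rho_i^{d-1}=|\partial\mathcal O|.$$
Both inequalities must be equalities. The first forces every $\Omega_i$ to be a ball. The second forces $r_i=\rho_i$ for all $i$.

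*Case (D).* Suppose exactly $k$ of the balls have radius $\rho_1$. The lowest eigenvalue is $\eta/\rho_1^2$, with multiplicity $k$. By hypothesis, the next distinct eigenvalue is $\eta'/\rho_1^2$.

The first eigenvalue of a connected domain is simple. So exactly $k$ components of $\mathcal O'$ have first eigenvalue $\eta/\rho_1^2$, and each has second eigenvalue at least $\eta'/\rho_1^2$. By [AB], these components are balls of radius $\rho_1$.

Remove these $k$ balls from both sets. The remaining interior spectra agree, so we may repeat the argument. When no balls of $\mathcal O$ remain, the remaining spectrum is empty, so no component of $\mathcal O'$ remains either. ∎

**Proof of Corollary 3.** (i) Condition (N) is automatic for $m=2$, so the competitor consists of two balls with the same radii. By Theorem 1(a) and the Birman–Krein formula, the two regularized wave traces agree up to a constant.

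For two balls at distance $\delta$, the only periodic exterior rays are the iterates of the shortest segment joining them. This ray is nondegenerate, so the first positive singular time of the wave trace is $2\delta$, by [GM], as in [C1, Corollary 1.3]. Thus the distances agree too.

(ii) Since $Z_1-Z_2$ is constant, the coefficients $a_1$ and $a_3$ agree. In the plane they determine $|\partial\mathcal O|\int\kappa^2$, where $\kappa$ is the curvature. If the boundary has $b$ components, then
$$|\partial\mathcal O|\int\kappa^2\ge\Big(\int|\kappa|\Big)^2\ge4\pi^2b^2.$$
For a nearly circular ellipse the left side is less than $16\pi^2$. So the competitor has $b=1$, and in particular is connected.

Theorem 1(d) now gives equality of the full interior spectra. Hezari and Zelditch [HeZ] proved that an ellipse of sufficiently small eccentricity is determined among smooth planar domains by its Dirichlet spectrum, and also by its Neumann spectrum. ∎

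## 6. Odd dimensions

The proof in [C1] uses $a_1$, $a_2$ and $a_3$. Under the hypothesis of Theorem 4 we recover only $a_1$ and $a_3$. We replace $a_2$ by the following sharp inequality.

**Lemma 7.** *Let $n\ge2$ be even, and let $\Sigma\subset\mathbb R^{n+1}$ be a smooth, closed, connected hypersurface. Then*
$$\int_\Sigma H^2\ge n^2|\mathbb S^n|^{2/n}|\Sigma|^{1-2/n}.$$

No novelty is claimed for this inequality; see Case–Mengesha [CM, Corollary 1.7] and the work of Han and Xu cited there. We include a short proof by the Alexandrov–Bakelman–Pucci method of Cabré and Brendle [Br].

*Proof.* For $n=2$ this is Willmore's inequality, so let $n\ge4$. Put $h=|H|/n$ and rescale so that $\int_\Sigma h^2=|\Sigma|$. We must show that $|\Sigma|\ge|\mathbb S^n|$.

Let $\alpha=n/(2n+2)$ and $f=\alpha(1-h^2)$. This function is smooth and has mean zero, so we can solve $\Delta_\Sigma v=nf$.

For $|\xi|<1$, choose a minimum point $x\in\Sigma$ of $v(x)-\xi\cdot x$. At that point,
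$$\xi=\nabla v(x)+y\nu(x),\qquad|y|<1,\qquad\nabla^2v+y\,d\nu\ge0.$$
The Jacobian of $(x,y)\mapsto\nabla v+y\nu$ is $\det(\nabla^2v+y\,d\nu)$. Where this matrix is nonnegative, the arithmetic–geometric mean inequality bounds its determinant by $(f+yH/n)_+^n$. The area formula gives
$$|\mathbb S^n|\le\int_\Sigma\Psi(h),\qquad\Psi(h)=(n+1)\int_{-1}^1\big(\alpha(1-h^2)+yh\big)_+^n\,dy.$$

It remains to check that $\Psi\le1$. Put $w(h)=\alpha(1-h^2)+h$ and $h_0=1/(2n+1)$.

On $[0,h_0]$ the function $w$ is increasing, and $w(h_0)=(1+h_0^2)/2\le41/81$. So on this interval
$$\Psi\le2(n+1)(41/81)^n<1.$$

For $h\ge h_0$ we have $\Psi\le w_+^{n+1}/h$. Direct computation gives
$$(n+1)hw'-w=-\alpha\big((2n+1)h-1\big)(h-1).$$
So the maximum of $w_+^{n+1}/h$ on $[h_0,\infty)$ is attained at $h=1$, where it equals $1$. ∎

**Proof of Theorem 4.** For either obstacle, let $W(\tau)$ be the regularized trace of $\cos(\tau\sqrt P)$. It is an even tempered distribution, and
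$$Z(t)=\big\langle W,(4\pi t)^{-1/2}e^{-\tau^2/4t}\big\rangle.$$
The resonances lie in $\operatorname{Im}\lambda<0$, and their counting function is $O(r^d)$ [Me]. The Poisson formula [Me, Zw] states that
$$W(\tau)=\tfrac12\sum_{\lambda\in\operatorname{Res}}e^{-i\lambda|\tau|}\quad\text{in }\mathcal D'(\mathbb R\setminus\{0\}).\tag{14}$$

Formula (14) may be tested against any even Schwartz function vanishing to sufficiently high order at $0$. To see this, cut the function off near $0$ and infinity. The cutoffs converge in the finitely many Schwartz seminorms controlling $W$. They also converge in $L^1$ with $d+1$ derivatives, which controls the sum by integration by parts.

Fix an integer $K\ge d$ large enough for this purpose for both obstacles. Choose $c_1,\dots,c_{K+2}$ so that
$$\sum_pc_pp^{-j-1/2}=0\quad(0\le j<K),\qquad\sum_pc_pp^{-(d-1)/2}=\sum_pc_pp^{-(d-3)/2}=1.$$
Since $d$ is odd, the exponents are distinct, so this generalized Vandermonde system is solvable. Put
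$$\varphi(\tau)=\sum_pc_p(4\pi p)^{-1/2}e^{-\tau^2/4p},\qquad\Phi(\zeta)=\int_0^\infty\varphi(\tau)e^{-i\zeta\tau}\,d\tau.$$
The function $\varphi$ vanishes to order $2K$ at $0$. Integration by parts gives
$$|\Phi(\zeta)|+|\Phi'(\zeta)|\le C(1+|\zeta|)^{-d-1},\qquad\operatorname{Im}\zeta\le0.\tag{15}$$

Test (14) against $\varepsilon^{-1}\varphi(\tau/\varepsilon)$ and use (2). The terms with $a_0$ and $a_2$ cancel, leaving
$$\sum_{\lambda\in\operatorname{Res}}\Phi(\varepsilon\lambda)=\sum_pc_pZ(p\varepsilon^2)=a_1\varepsilon^{1-d}+a_3\varepsilon^{3-d}+O(\varepsilon^{4-d}).\tag{16}$$

Now compare (16) for $B$ and $\mathcal O$. By (15) and summation by parts, the deleted resonances contribute $o(\varepsilon^{3-d})$. For the remaining ones, the hypothesis and the counting bound give
$$\sum_{|\lambda_j|\le r}|\lambda_j-\lambda_j'|=o(r^{d-2}).$$
Consequently
$$\sum_j|\Phi(\varepsilon\lambda_j)-\Phi(\varepsilon\lambda_j')|\le C\varepsilon\sum_j\frac{|\lambda_j-\lambda_j'|}{(1+\varepsilon|\lambda_j|)^{d+1}}=o(\varepsilon^{3-d}).$$
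So $B$ and $\mathcal O$ have the same $a_1$ and $a_3$. From $a_1$, the obstacle $\mathcal O$ is Neumann and $|\partial\mathcal O|=|\partial B|$.

Let $n=d-1$, let $\Sigma_i$ be the components of $\partial\mathcal O$, and let $\mathrm{II}^\circ$ be the trace-free part of $\mathrm{II}$. Put $C_n=(13n^2+2n)|\mathbb S^n|^{2/n}$. Equality of the coefficients $a_3$, followed by Lemma 7, gives
$$C_n\Big(\sum_i|\Sigma_i|\Big)^{1-2/n}=\int_{\partial\mathcal O}\Big(\big(13+\tfrac2n\big)H^2+2|\mathrm{II}^\circ|^2\Big)\ge C_n\sum_i|\Sigma_i|^{1-2/n}+2\int_{\partial\mathcal O}|\mathrm{II}^\circ|^2.$$
Since $0\le1-2/n<1$, there is only one component, and $\mathrm{II}^\circ=0$. Thus $\partial\mathcal O$ is a round sphere with the same area as $\partial B$. ∎

## References

- [AB] M. Ashbaugh, R. Benguria, *A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions*, Ann. of Math. 135 (1992).
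- [BG] T. Branson, P. Gilkey, *The asymptotics of the Laplacian on a manifold with boundary*, Comm. PDE 15 (1990).
- [Br] S. Brendle, *The isoperimetric inequality for a minimal submanifold in Euclidean space*, J. Amer. Math. Soc. 34 (2021).
- [Bu] N. Burq, *Décroissance de l'énergie locale de l'équation des ondes pour le problème extérieur et absence de résonance au voisinage du réel*, Acta Math. 180 (1998).
- [CM] J. Case, D. Mengesha, *The sharp $L^2$-Michael–Simon inequality*, arXiv:2610.12309.
- [C1] T. Christiansen, *Resonances and balls in obstacle scattering with Neumann boundary conditions*, arXiv:0801.0660.
- [C2] T. Christiansen, *Resonant rigidity for Schrödinger operators in even dimensions*, arXiv:1712.07636.
- [CH] T. Christiansen, P. Hislop, *Some remarks on resonances in even-dimensional Euclidean scattering*, arXiv:1307.5822.
- [DZ] S. Dyatlov, M. Zworski, *Mathematical Theory of Scattering Resonances*, AMS, 2019.
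- [EP] J.-P. Eckmann, C.-A. Pillet, *Spectral duality for planar billiards*, Comm. Math. Phys. 170 (1995).
- [GM] V. Guillemin, R. Melrose, *The Poisson summation formula for manifolds with boundary*, Adv. Math. 32 (1979).
- [HZ] A. Hassell, M. Zworski, *Resonant rigidity of $S^2$*, J. Funct. Anal. 169 (1999).
- [HLT] Y. He, Y. Li, Q. Tang, *A proof of the Ashbaugh–Benguria conjecture for reciprocal sums of Neumann eigenvalues*, arXiv:2606.08271.
- [HeZ] H. Hezari, S. Zelditch, *One can hear the shape of ellipses of small eccentricity*, Ann. of Math. 196 (2022).
- [JK] A. Jensen, T. Kato, *Asymptotic behavior of the scattering phase for exterior domains*, Comm. PDE 3 (1978).
- [KG] A. Kirsch, N. Grinberg, *The Factorization Method for Inverse Problems*, Oxford, 2008.
- [LP] A. Lechleiter, S. Peters, *Analytical characterization and numerical approximation of interior eigenvalues for impenetrable scatterers from far fields*, Inverse Problems 30 (2014).
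- [Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge, 2000.
- [Me] R. Melrose, *Polynomial bound on the number of scattering poles*, J. Funct. Anal. 53 (1983); *Polynomial bound on the distribution of poles in scattering by an obstacle*, Journées EDP (1984).
- [V] B. Vainberg, *Asymptotic Methods in Equations of Mathematical Physics*, Gordon and Breach, 1989.
- [W] H. Weinberger, *An isoperimetric inequality for the $N$-dimensional free membrane problem*, J. Rational Mech. Anal. 5 (1956).
- [Ze] S. Zelditch, *The inverse resonance problem for $\mathbb Z_2$-symmetric analytic obstacles in the plane*, arXiv:math/0202075.
- [Zw] M. Zworski, *Poisson formulae for resonances*, Séminaire EDP, École Polytechnique, 1996–1997.
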